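\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Le}{\mathrm{Le}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Flames in tubes with heat loss or arbitrary Lewis number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct traveling waves for the thermo-diffusive system of combustion theory, with an ignition temperature, in cylinders of any dimension. Nonplanar waves were known for insulated walls and Lewis number equal or close to $1$. We lift each of these two restrictions.

When the wall absorbs heat through a Dirichlet or Robin condition and the Lewis number is near $1$, every sufficiently wide tube carries two flames. The speed of the faster one is close to the adiabatic speed. Narrow tubes carry no flame.

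When the wall is insulated, a flame exists for every Lewis number and every shear flow. In narrow tubes it consumes all the fuel. For $\mathcal C^1$ reactions in arbitrary tubes, a finite terrace of fronts does so. Finally, for such reactions and a weakly conducting wall, there are two flames for every Lewis number and every shear flow.
\end{abstract}

\maketitle

\section{Introduction}

We consider the propagation of a premixed flame along a tube $\Sigma\coloneqq\R\times\omega$. The cross-section $\omega\subset\R^d$ is a smooth bounded domain with $d\ge1$, and we write points of $\Sigma$ as $X=(x,y)$. In the thermo-diffusive model, the temperature $T$ and the fuel fraction $Y$ diffuse, drift with a shear flow $\alpha(y)$, and react at the rate $Yf(T)$. A wave moving to the right at speed $c$ solves
\begin{equation}\label{eq:main}
\begin{cases}
\Delta T+(c-\alpha(y))\partial_xT+Yf(T)=0&\text{in }\Sigma,\\
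D\Delta Y+(c-\alpha(y))\partial_xY-Yf(T)=0&\text{in }\Sigma,\\
\partial_\nu T+qT=0,\quad\partial_\nu Y=0&\text{on }\partial\Sigma.
\end{cases}
\end{equation}
Here $\nu$ is the outward normal, $\alpha\in\mathcal C^1(\bar\omega)$ has mean zero, and $\Le\coloneqq D^{-1}\in(0,\infty)$ is the Lewis number. The parameter $q\in[0,\infty]$ measures the loss of heat through the wall. The wall is insulated if $q=0$, while $q=\infty$ stands for the cold wall $T=0$.

If $\Le=1$ and $q=0$, the enthalpy $T+Y$ is constant and \eqref{eq:main} collapses to a single equation. Otherwise it is a true system, and it has no comparison principle. We ask whether it still has traveling waves when $f$ has an ignition temperature. We first recall what is known.

The scalar case is classical. Berestycki and Larrouturou \cite{BL}, Berestycki, Larrouturou, and Lions \cite{BLL}, and Berestycki and Nirenberg \cite{BN} constructed fronts in shear flows and proved their uniqueness and monotonicity. For the system, Berestycki, Nicolaenko, and Scheurer \cite{BNS} constructed one-dimensional flames. These are planar solutions of \eqref{eq:main} when $\alpha=0$ and $q=0$. A shear flow or a conducting wall forces the flame to curve. Ducrot and Marion \cite{DM} and Ducrot \cite{Ducrot} obtained curved flames in insulated tubes when $\Le$ is close to $1$.

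Heat loss changes the picture. Since the work of Zeldovich, one expects no flame in a narrow tube and two flames, one fast and one slow, in a wide tube \cite{ZBLM}. Giovangigli \cite{Giovangigli} and Roques \cite{Roques} proved results of this kind for a one-dimensional model in which a volumetric sink replaces the wall.

More is known for reactions of KPP type, such as $f(T)=T$. Berestycki, Hamel, Kiselev, and Ryzhik \cite{BHKR} and Hamel and Ryzhik \cite{HR1,HR2} have treated conducting walls and arbitrary Lewis numbers in that setting. They read the speed and the barriers off the linearization about the fresh gas. An ignition temperature removes the reaction from this linearization, so their method does not apply. For ignition reactions, we know of no earlier construction of flames for \eqref{eq:main} when $q>0$, or in a general shear flow when $\Le$ is far from $1$.

Our starting point is the work of Berestycki and Graham \cite{BG} on scalar equations with an absorbing boundary. They show that such a boundary barely slows a front in a wide strip. Their argument pairs two barriers. The front of a \emph{reduced reaction} slides from above, and shows that a wave of deficient amplitude cannot keep pace. A \emph{compactly supported radial subsolution} slides from below, and shows that a large hot region must advance. We use the same pair to exclude an interval of speeds for the system, and we show that excluded speeds force the existence of flames.

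We always make the following assumptions on the reaction:
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=5em,itemsep=1ex,topsep=1ex]
\item $f\colon[0,\infty)\to\R$ is bounded and Lipschitz;
\item $f|_{[0,\theta]}\equiv0$ and $f|_{(\theta,\infty)}>0$ for some $\theta\in(0,1)$.
\end{enumerate}
In two statements we add a condition satisfied by every $\mathcal C^1$ reaction:
\begin{enumerate}[label=\textup{(F3)},leftmargin=5em,itemsep=1ex,topsep=1ex]
\item\label{hyp:flat} $f(s)=o(s-\theta)$ as $s\searrow\theta$.
\end{enumerate}
A \emph{flame} of speed $c>0$ is a bounded solution of \eqref{eq:main} with $T>0$ and $0<Y<1$ in $\Sigma$, such that $(T,Y)\to(0,1)$ as $x\to+\infty$. All limits in $x$ are uniform in $y$. We will see that every flame has a constant limit $(T_-,Y_-)$ as $x\to-\infty$. If $q>0$, then $T_-=0$ and $Y_-\in(0,1)$.

Our first result concerns conducting walls. Let $c_*>0$ be the speed of the one-dimensional front for the scalar reaction $g(s)\coloneqq(1-s)f(s)$.

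\begin{theorem}\label{thm:wide}
Let $\alpha=0$ and $q\in(0,\infty]$, and consider \eqref{eq:main} in the tube $\R\times L\omega$.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=3em,itemsep=1ex,topsep=1ex]
\item If $L$ is sufficiently small, there is no flame for any Lewis number.
\item There exists $c_\flat\in(0,c_*)$ with the following property. For each $\eps\in(0,c_*-c_\flat)$, there exist $L_0,\delta>0$ such that if $L\ge L_0$ and $|\Le-1|\le\delta$, then there is a flame with $|c-c_*|\le\eps$ and a second flame with $c\le c_\flat$.
\end{enumerate}
\end{theorem}

Part (A) is a simple energy estimate. In part (B), the loss is not assumed small, and the problem is not scalar even when $\Le=1$.

Next, we insulate the wall and let the Lewis number be arbitrary. When $q=0$, a \emph{front from $\tau$ to $\tau'>\tau$} is a bounded solution of \eqref{eq:main} with $T\ge0$ and $0\le Y\le1$ which tends to $(\tau,1-\tau)$ as $x\to+\infty$ and to $(\tau',1-\tau')$ as $x\to-\infty$. Every flame is a front from $0$ to $T_-$, and either $T_-=1$ or $T_-\le\theta$. In the first case we call the flame \emph{complete}. Define
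\[
M\coloneqq\sup_{s>\theta}\frac{f(s)}{s-\theta}.
\]

\begin{theorem}\label{thm:insulated}
Let $q=0$, and let $\omega$, $\alpha$, and $\Le$ be arbitrary.
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=3em,itemsep=1ex,topsep=1ex]
\item There exists a flame.
\item There exists $M_0>0$, depending only on $\omega$ and $\alpha$, such that a complete flame exists whenever $M<M_0$. If $d=1$, we can take $M_0=\pi^2/(4|\omega|^2)$ for every flow $\alpha$.
\item Assume \ref{hyp:flat}. Then there exist temperatures $0=\tau_0<\dots<\tau_r=1$ and speeds $c_1\ge\dots\ge c_r>0$ such that for each $j$, there is a front from $\tau_{j-1}$ to $\tau_j$ of speed $c_j$.
\end{enumerate}
\end{theorem}

By scaling, part (B) covers all sufficiently narrow tubes at a given P\'eclet number. The family in part (C) is a propagating terrace, as in the scalar theory of Fife and McLeod \cite{FM} and Ducrot, Giletti, and Matano \cite{DGM}. The alternative $T_-\le\theta$ also arises for fronts in Boussinesq flows \cite{BCR}.

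Finally, we allow both effects at once.

\begin{theorem}\label{thm:weak}
Assume \ref{hyp:flat}, and let $\omega$, $\alpha$, and $\Le$ be arbitrary. There exists $c_\sharp>0$ such that the following holds for each $\eps\in(0,c_\sharp)$. If $q>0$ is sufficiently small, there is a flame with $c\ge c_\sharp$ and a second flame with $c\le\eps$.
\end{theorem}

We leave two existence questions open. We do not know whether the terrace in Theorem~\ref{thm:insulated}(C) can always be taken to be a single front. Nor do we treat strongly conducting walls when $\Le$ is far from $1$.

All three theorems rest on a criterion proved in Section~\ref{sec:stream}. It replaces the monotone dependence on $c$ used in \cite{BG}, which is not available for the system. We let the speed vary slowly along the tube, much as in the self-similar regularization of Dafermos \cite{Dafermos}, and let the flame choose its position. In Section~\ref{sec:wide}, we apply the barriers of \cite{BG} in a half-space and prove Theorem~\ref{thm:wide}. We prove Theorems~\ref{thm:insulated} and~\ref{thm:weak} in Sections~\ref{sec:insulated} and~\ref{sec:weak}, respectively.

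\section{Flames in a variable stream}\label{sec:stream}

In this section, $c=c(x)$ is a Lipschitz function with values in an interval $[c_-,c_+]\subset(0,\infty)$, and it is constant near each end of the tube. We set $K\coloneqq\sup f$ and
\[
\cL_\kappa\coloneqq\kappa\Delta+(c-\alpha)\partial_x\quad\text{for }\kappa\in\{1,D\}.
\]
Solutions lie in $W^{2,p}_{\rm loc}$ up to the wall for all $p<\infty$.

\subsection{Linear theory}

Since $\alpha$ has mean zero, we can solve $\Delta\chi=\alpha$ in $\omega$ with $\partial_\nu\chi=0$. Then $\psi_\kappa\coloneqq x+\chi(y)/\kappa$ satisfies $\cL_\kappa\psi_\kappa=c$. Fix $\lambda>0$ such that $\lambda\kappa|\nabla\psi_\kappa|^2\le c_-$ for both values of $\kappa$. The function $E_\kappa\coloneqq e^{-\lambda\psi_\kappa}$ is comparable to $e^{-\lambda x}$ and satisfies $\cL_\kappa E_\kappa\le0$ and $\partial_\nu E_\kappa=0$.

\begin{lemma}\label{lem:MP}
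Let $-\infty\le x_-<x_+\le+\infty$ and $q\in[0,\infty]$, and let $k\ge0$ be bounded. Suppose $\cL_\kappa u\ge ku$ in $(x_-,x_+)\times\omega$, $\partial_\nu u+qu\le0$ on the wall, and $\limsup u\le0$ as $x\to x_\pm$. Then $u\le0$. If $x_-=-\infty$, the condition at $x_-$ can be weakened to $u\le C(1+|x|)$.
\end{lemma}

\begin{proof}
For each $\eps>0$, the subsolution $u-\eps(1+E_\kappa)$ is negative near both ends. It is nonpositive by the strong maximum principle and the Hopf lemma.
\end{proof}

A \emph{rate} is a measurable function $k\colon\Sigma\to[0,K]$, not identically zero, which vanishes for large $x$. Its \emph{leading edge} is the least $\ell$ such that $k=0$ on $\{x>\ell\}$.

\begin{lemma}\label{lem:profile}
Let $k$ be a rate with leading edge $\ell$. There is a unique pair $(T,Y)$ of at most linear growth which tends to $(0,1)$ as $x\to+\infty$, satisfies the wall conditions in \eqref{eq:main}, and solves
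\begin{equation}\label{eq:linear}
-\cL_1T=\cL_DY=R,\qquad R\coloneqq kY.
\end{equation}
Moreover, $T>0$ and $0<Y<1$ in $\Sigma$, and
\begin{equation}\label{eq:envelope}
T\le C(1+\ell-x)\ \text{ for }x\le\ell,\qquad T+(1-Y)\le Ce^{-\lambda(x-\ell)}\ \text{ for }x\ge\ell.
\end{equation}
The constants depend only on $K$, $c_-$, $\|\chi\|_{\mathcal C^1}$, and upper and lower bounds for $D$.
\end{lemma}

\begin{proof}
The equation for $1-Y$ has the subsolution $0$ and the supersolution $\min\{1,Ce^{\lambda\ell}E_D\}$. Solving on finite cylinders and passing to the limit, we obtain $Y$.

Next, let $\Phi(s)\coloneqq e^{-\lambda s}$ for $s\ge0$ and $\Phi(s)\coloneqq1-\lambda s$ for $s\le0$. The positive function
\[
\bar T\coloneqq\frac{K}{\lambda c_-}\,\Phi\big(\psi_1-\ell-\|\chi\|_\infty\big)
\]
satisfies $\cL_1\bar T\le-K\one_{x\le\ell}$ and $\partial_\nu\bar T=0$. We thus obtain $T$ between $0$ and $\bar T$ in the same way. Uniqueness follows from Lemma~\ref{lem:MP}, and the strict inequalities from the strong maximum principle.
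\end{proof}

We call $(T,Y)$ the \emph{profile} with rate $k$. The bounds \eqref{eq:envelope} make families of profiles locally compact once we center them at their leading edges.

\subsection{The gas behind the flame}

Fix $p>d+1$. We recall the Harnack inequality with a Neumann condition, combined with the $W^{2,p}$ estimate. If $u\ge0$ solves $\cL_\kappa u-ku=h$ in $S_x\coloneqq(x-1,x+1)\times\omega$, with $\partial_\nu u=0$ on the wall, then
\begin{equation}\label{eq:Harnack}
\max_{\bar\omega}\,(u+|\nabla u|)(x,\cdot)\le C\Big(\min_{\bar\omega}u(x,\cdot)+\|h\|_{L^p(S_x)}\Big).
\end{equation}
The constant depends only on $\omega$, $\alpha$, $\kappa$, $c_+$, and $\|k\|_\infty$. We also define the flux
\[
J_u(x)\coloneqq\int_\omega\big[\kappa\partial_xu+(c-\alpha)u\big]\,dy,\qquad\text{so that}\qquad J_u'=\int_\omega(\cL_\kappa u+c'u)\,dy
\]
when $\partial_\nu u=0$. We take $\kappa=1$ for the temperature and $\kappa=D$ for the fuel.

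\begin{lemma}\label{lem:limits}
Let $c$ be constant. Let $u$ be a bounded solution of $\cL_\kappa u=-h$ in $\Sigma$ with $\partial_\nu u=0$, where $h$ is bounded and does not change sign. Then $u$ has constant limits $u_\pm$ as $x\to\pm\infty$, $\nabla u\to0$ at both ends, and
\[
\int_\Sigma h=c|\omega|(u_--u_+),\qquad\kappa\int_\Sigma|\nabla u|^2=\int_\Sigma hu-\frac{c|\omega|}{2}(u_-^2-u_+^2).
\]
\end{lemma}

\begin{proof}
By elliptic estimates, $\nabla u$ is bounded and uniformly continuous. So $J_u$ is bounded and monotone, and $h$ is integrable. Multiplying the equation by $u$ and integrating over long finite cylinders, we find $\nabla u\in L^2(\Sigma)$. Hence $\nabla u\to0$ at both ends. Since $\alpha$ has mean zero, $J_u=c\int_\omega u+o(1)$ there. The limits and both identities follow.
\end{proof}

When $q=0$, we will often use the function
\[
m(x)\coloneqq\min_{\bar\omega}T(x,\cdot).
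\]
It is \emph{nonincreasing} for every nonnegative solution of \eqref{eq:linear}. Indeed, we can apply Lemma~\ref{lem:MP} to $m(x_0)-T$ on $\{x<x_0\}$. When $q>0$, we let $\mu>0$ denote the principal eigenvalue of $-\Delta$ in $\omega$ with the wall condition of $T$.

\begin{lemma}\label{lem:bounds}
Let $(T,Y)$ be a profile.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em,itemsep=1ex,topsep=1ex]
\item If $q=0$ and $c$ is nondecreasing, then $T\le C$ and $\int_\Sigma(|\nabla T|^2+|\nabla Y|^2)\le C$. The constant is independent of the rate, and depends on $c$ only through $c_\pm$.
\item If $q>0$ and $c$ is constant, then $T\le C(\omega,q,K)$, $T\to0$ as $x\to-\infty$, and
\begin{equation}\label{eq:energy}
\int_\Sigma\big(|\partial_xT|^2+\mu T^2\big)\le\int_\Sigma RT.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases, $J_Y$ is bounded and $J_Y'\ge\int_\omega R$. Hence $\int_\Sigma R\le C$.

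Suppose $q=0$. Since $J_T'\ge-\int_\omega R$ and $J_T(+\infty)=0$, we have $J_T\le C$. By \eqref{eq:envelope}, there is a sequence $x_j\to-\infty$ such that $m(x_j)-m(x_j+1)\le C$. We apply \eqref{eq:Harnack} to $T-m(x_j+1)$, which is nonnegative in $S_{x_j}$. This gives
\[
J_T(x_j)=c(x_j)|\omega|\,m(x_j+1)+O(1).
\]
Thus $m$ is bounded, and so is $T$, by \eqref{eq:Harnack}. The gradient bound follows when we multiply the two equations by $T$ and $Y$ and use $\int|c'|\le c_+$.

Suppose $q>0$. Let $b(y)$ solve $-\Delta b=1$ in $\omega$ with the wall condition of $T$. Then $T\le Kb$ by Lemma~\ref{lem:MP}. Multiplying the equation by $T$, we obtain \eqref{eq:energy} on finite cylinders, up to bounded end terms. So $T\in L^2(\Sigma)$. Hence $T\to0$ as $x\to-\infty$, and the end terms vanish in the limit.
\end{proof}

These lemmas justify our description of the gas behind a flame. In all cases,
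\begin{equation}\label{eq:consumption}
\int_\Sigma R=c|\omega|(1-Y_-).
\end{equation}
If $q=0$, then $T_-=1-Y_-$, and $Y_-f(T_-)=0$ because $R$ is integrable. If $q>0$, then $T_-=0$. Hence $R$ vanishes on the far left, and Lemma~\ref{lem:MP} yields $Y_->0$.

\subsection{Construction}

We introduce two auxiliary problems with constant speed. A profile is \emph{anchored} if
\[
k=K\one_{x<0}+f(T)\one_{x>0}.
\]
It describes a flame held by an igniter which fills the left half of the tube. A profile is \emph{blocked} if
\[
k=f(T)\one_{x<0}.
\]
It describes a flame which cannot enter the inert right half.

\begin{proposition}\label{prop:criterion}
Let $c_a,c_b>0$, in either order. Suppose there is no anchored profile of speed $c_a$ and no blocked profile of speed $c_b$. Then there is a flame whose speed lies in the closed interval between $c_a$ and $c_b$.
\end{proposition}

\begin{proof}
Given $n\ge1$, let $c^n$ be the continuous function which equals $c_a$ on $(-\infty,-n]$, equals $c_b$ on $[0,\infty)$, and is affine in between. For a continuous function $S\ge0$ on $[-n,0]\times\bar\omega$, define
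\begin{equation}\label{eq:rate}
k[S]\coloneqq K\one_{x<-n}+f(S)\one_{-n<x<0}.
\end{equation}
We map $S$ to the temperature of the profile with speed $c^n$ and rate $k[S]$, restricted to $[-n,0]\times\bar\omega$. By \eqref{eq:envelope} and elliptic estimates, this map has relatively compact range. It is continuous by the uniqueness in Lemma~\ref{lem:profile}. Schauder's theorem thus provides a profile $(T_n,Y_n)$ with rate $k_n=k[T_n]$.

Let $\ell_n\in[-n,0]$ be its leading edge. If $\ell_n>-n$, then $\max T_n(\ell_n,\cdot)\ge\theta$. We center the profile at $\ell_n$ and extract a locally uniform limit. The speeds $c^n(\ell_n+\cdot)$ converge to a constant, and the limit inherits \eqref{eq:envelope}.

If $\ell_n+n$ is bounded along a subsequence, the limit is a translate of an anchored profile of speed $c_a$. If $\ell_n$ is bounded along a subsequence, it is a translate of a blocked profile of speed $c_b$. Both cases are excluded, so
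\begin{equation}\label{eq:free}
\ell_n+n\to+\infty\quad\text{and}\quad\ell_n\to-\infty.
\end{equation}
The limit therefore solves \eqref{eq:main}, and $\max T(0,\cdot)\ge\theta$. By Lemmas~\ref{lem:profile} and~\ref{lem:bounds}, it is a flame.
\end{proof}

Blocked profiles are easy to exclude at extreme speeds.

\begin{lemma}\label{lem:blocked}
There is no blocked profile of speed $\bar c\coloneqq\max\alpha+2\sqrt M+1$. If $q>0$, there is also none of sufficiently small speed.
\end{lemma}

\begin{proof}
Suppose the speed is $\bar c$, and let $\sigma\coloneqq\bar c-\max\alpha$. Lemma~\ref{lem:MP} yields $T\le Ce^{-\sigma x}$ for $x\ge0$, so $w\coloneqq e^{\sigma x/2}T$ tends to $0$ at both ends. Since $R\le MT$,
\[
\Delta w+(\bar c-\alpha-\sigma)\partial_xw\ge\Big(\frac{\sigma^2}{4}-M\Big)w.
\]
The maximum principle implies that $w\le0$, a contradiction.

Now let $q>0$ and $c\le1$. By Lemma~\ref{lem:bounds}, $T$ and $\nabla T$ are bounded uniformly in $c$. By \eqref{eq:energy} and \eqref{eq:consumption}, $\int_\Sigma T^2\le Cc$. So $T<\theta$ if $c$ is small, and the rate vanishes identically. This is again a contradiction.
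\end{proof}\section{Flames in wide tubes}\label{sec:wide}

Throughout this section, $\alpha=0$ and $q\in(0,\infty]$ is fixed. We show that a wide tube has no anchored profile of speed slightly below $c_*$, and no blocked profile of speed above $c_*$.

We use three standard facts about scalar equations \cite{AW,BNS,FM}. By an \emph{ignition reaction on $[0,\tilde s]$}, we mean a Lipschitz function $\tilde g$ which vanishes on $[0,\theta]\cup\{\tilde s\}$ and is positive on $(\theta,\tilde s)$.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=4em,itemsep=1ex,topsep=1ex]
\item\label{fact:front} There is a unique $\tilde c>0$ such that $U''+\tilde cU'+\tilde g(U)=0$ has a solution with $U(-\infty)=\tilde s$ and $U(+\infty)=0$. This solution satisfies $U'<0$, and it is a multiple of $e^{-\tilde cx}$ for large $x$. If $\tilde s<1$ and $\tilde g\le g$ on $[0,\tilde s]$, then $\tilde c<c_*$.
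\item\label{fact:continuity} The speed $c(\eta)$ of the reaction $g_\eta(s)\coloneqq(1-\eta-s)f(s)$ on $[0,1-\eta]$ tends to $c_*$ as $\eta\to0$.
\item\label{fact:shooting} If $0<\gamma<\tilde c$ and $s<\tilde s$ is sufficiently close to $\tilde s$, then the solution of $\phi''+\gamma\phi'+\tilde g(\phi)=0$ with $\phi(0)=s$ and $\phi'(0)=0$ decreases to $0$ in finite distance.
\end{enumerate}

\subsection{Profiles in the half-space}

Take $L_n\to\infty$, $D_n\to1$, and points $y_n\in L_n\omega$. Consider profiles in $\R\times L_n\omega$ with a fixed speed $c$ and leading edge $0$. Since $\chi=0$, the bounds \eqref{eq:envelope} are uniform in $n$. We translate by $y_n$ and pass to a subsequence. After a rigid motion in $y$, the tubes converge to a domain $\Omega$ which is either $\R^{d+1}$ or the half-space $\{z>0\}$, where $z\coloneqq y_d$. The profiles converge in $\mathcal C^1_{\rm loc}$ and the rates converge weakly. The limit satisfies \eqref{eq:envelope} with $\ell=0$, the wall conditions, and
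\[
-(\Delta+c\partial_x)T=(\Delta+c\partial_x)Y=kY\quad\text{in }\Omega.
\]
We call it a \emph{limit profile}, and allow it to be trivial.

Lemma~\ref{lem:MP} remains true in $\Omega$, provided its hypotheses hold uniformly in $y$. In the proof, we replace $E_\kappa$ by $e^{-cx/2}\sum_i\cosh(cy_i/4)$.

The enthalpy $H\coloneqq T+Y$ of a limit profile solves $\Delta H+c\partial_xH=0$. It is not constant in the half-space, but it improves away from the wall.

\begin{lemma}\label{lem:enthalpy}
If $\Omega=\R^{d+1}$, then $H\equiv1$. If $\Omega$ is the half-space, then $0\le H\le1$ and
\begin{equation}\label{eq:H-derivatives}
\partial_zH\ge0,\qquad|\nabla H|\le\frac{C_d}{z},\qquad c|\partial_xH|\le\frac{C_d}{z^2},
\end{equation}
where $C_d$ depends only on $d$. Moreover, for all sufficiently small $a>0$,
\begin{equation}\label{eq:H-decay}
1-H\le C\exp\big(-ax-\sqrt{a(c-a)}\,z\big).
\end{equation}
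\end{lemma}

\begin{proof}
In the whole space, we apply the maximum principle to $\pm(H-1)$. In the half-space, we have $\partial_\nu H=\partial_\nu T\le0$ on the wall, so $H\le1$. Then $\partial_zH$ is a bounded solution of the same equation. It is nonnegative on the wall and tends to $0$ as $x\to+\infty$, so it is nonnegative.

The function $H(x-ct,y)$ is a bounded solution of the heat equation in $\R\times\Omega$. Interior estimates in parabolic cylinders of radius $z$ give the rest of \eqref{eq:H-derivatives}. Finally, the right side of \eqref{eq:H-decay} solves the same equation as $H$. For $a\le\lambda$ and $C$ large, it dominates $1-H$ on the wall, by \eqref{eq:envelope}. Hence it does so in $\Omega$.
\end{proof}

In particular, $Y\le1-T$ for every limit profile.

\subsection{The upper barrier}

We first show that a profile which stays cool cannot move quickly. The use of a reduced reaction comes from \cite[Section~3]{BG}.

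\begin{lemma}\label{lem:upper}
Let $\tilde g$ be an ignition reaction on $[0,\tilde s]$ with speed $\tilde c$. Let $(T,Y)$ be a limit profile with speed $c>\tilde c$ and $k\le f(T)$. If $\sup T<\tilde s$ and $\tilde g\ge g$ on $[0,\sup T]$, then $T\equiv0$.
\end{lemma}

\begin{proof}
Since $Y\le1-T$, we have $\Delta T+c\partial_xT+\tilde g(T)\ge0$. Also, $T\le e^{-cx}$ for $x\ge0$ by the maximum principle. Let $U$ be the front in \ref{fact:front}. It decays more slowly than $T$, and $U(-\infty)>\sup T$. Hence $T\le U(x-\xi)$ for large $\xi$.

Suppose $T\not\equiv0$, and let $\xi_*\in\R$ be the least such $\xi$. For the same two reasons, there exists $A>0$ such that $T<U(x-\xi_*+1)$ when $|x|\ge A$. By the minimality of $\xi_*$, the function $w\coloneqq U(x-\xi_*)-T\ge0$ has infimum zero on $\{|x|\le A\}$. After translating in $y$ and extracting a limit, we may assume that $w$ vanishes at a point. This point is not on the wall. Indeed, there $w>0$ if $q=\infty$, while $\partial_\nu w=qT>0$ at a zero of $w$ if $q<\infty$. But $w$ satisfies
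\[
\Delta w+c\partial_xw+bw\le(c-\tilde c)U'(x-\xi_*)<0
\]
for a bounded function $b$. So $w$ cannot vanish in the interior either.
\end{proof}

\subsection{The lower barrier}

Next, we show that a profile which is very hot somewhere cannot move more slowly than $c_*$. It is essential that the threshold be independent of the speed.

\begin{lemma}\label{lem:lower}
There exists $\eps_0\in(0,1-\theta)$ such that every limit profile with speed $c\in[c_*/2,c_*)$ and $k\ge f(T)$ satisfies $T\le1-\eps_0$.
\end{lemma}

\begin{proof}
We use radial subsolutions as in \cite{AW} and \cite[Section~2.2]{BG}. Take $\eta\in(0,1-\theta)$ and $0<\gamma<\gamma_1<c(\eta)$. Let $\phi$ be given by \ref{fact:shooting} for the reaction $g_\eta$ and the speed $\gamma_1$, with $\phi(0)>\theta$. Put $r_0\coloneqq d/(\gamma_1-\gamma)$. Define $v(X)\coloneqq\phi(0)$ for $|X|\le r_0$ and $v(X)\coloneqq\phi(|X|-r_0)$ for larger $|X|$, up to the first zero of $\phi$. We extend $v$ by zero. Then $v$ is supported in a ball $\bar B_\rho$, $\theta<\max v<1-\eta$, and
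\[
\Delta v-\gamma|\nabla v|+g_\eta(v)\ge0\quad\text{in }B_\rho.
\]

We can slide $v$ beneath $T$. Precisely, let $X_t\coloneqq X_0+t(V-ce_x)$ with $|V|\le\gamma$. Suppose that for all $t\ge0$, the ball $B_\rho(X_t)$ lies in $\Omega$ and $H\ge1-\eta$ on it. On these balls, $v(X-X_t)$ is a subsolution and $T$ is a supersolution of $\partial_tu=\Delta u+c\partial_xu+g_\eta(u)$. Therefore
\begin{equation}\label{eq:sliding}
T\ge v(\cdot-X_0)\quad\Longrightarrow\quad T\ge v(\cdot-X_t)\ \text{ for all }t\ge0.
\end{equation}

\smallskip
\noindent{\bf Step 1.}
We choose the threshold. Fix $\eta\coloneqq(1-\theta)/2$ and $\gamma\coloneqq c(\eta)/2$, and let $v$ and $\rho$ be as above. Fix $Z>2\rho$ such that
\begin{equation}\label{eq:Z}
\frac{C_d}{\gamma Z}+\frac{2C_d\rho}{Z}\le\frac\eta2.
\end{equation}
We claim that there exists $\eps_0\in(0,\eta/2)$ with the following property. If $T(X_0)>1-\eps_0$, then $X_0$ is at distance at least $Z$ from the wall, and $T\ge1-\eta$ on $B_\rho(X_0)$.

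Indeed, $1-T\ge0$ solves $(\Delta+c\partial_x)(1-T)=kY$, and $0\le kY\le K(1-T)$. Suppose the temperatures of a sequence of limit profiles tend to $1$ at some points. Centered at these points, they converge locally uniformly to $1$, by the strong maximum principle and the Hopf lemma. The constant $1$ violates the wall condition, so the distance to the wall tends to infinity. The claim follows.

\smallskip
\noindent{\bf Step 2.}
Suppose $T(X_0)>1-\eps_0$. We move the hot spot away from the wall. We treat the half-space; in the whole space, $H\equiv1$ and the estimates on $H$ are not needed.

Take $V=\gamma e_z$. Since $H\ge T$ and $\partial_zH\ge0$, we have $H(X_0+\gamma te_z)>1-\eps_0$. Using \eqref{eq:H-derivatives} and \eqref{eq:Z}, we find
\[
1-H\le\eps_0+\frac{C_dt}{(Z+\gamma t)^2}+\frac{2C_d\rho}{Z}\le\eta\quad\text{on }B_\rho(X_t).
\]
Thus \eqref{eq:sliding} applies, and $T\ge v(\cdot-X_t)$ for all $t\ge0$.

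Now choose $a$ in \eqref{eq:H-decay} so small that $\gamma\sqrt{a(c-a)}>ac$. Then for every $A>0$,
\begin{equation}\label{eq:corridor}
\sup\big\{1-H(X_t+se_x+X)\;\big|\;s\ge0,\ |X|\le A\big\}\to0\quad\text{as }t\to\infty.
\end{equation}

\smallskip
\noindent{\bf Step 3.}
We let the hot spot overtake the profile. By \ref{fact:continuity}, there exist a small $\eta'>0$ and $\gamma'\in(c,c(\eta'))$. Let $v'$ be the corresponding radial subsolution.

Let $u$ solve $\partial_tu=\Delta u+g(u)$ in $\R^{d+1}$ with $u(0,\cdot)=v$. Then $u$ increases to a steady state. Sliding $v$, we see that this state is everywhere at least $\max v>\theta$, so it equals $1$. Hence $u(t_0,\cdot)>v'$ on the support of $v'$ at some time $t_0$.

Along a sequence $t_j\to\infty$, the translates $T(X_{t_j}+\cdot)$ converge locally uniformly to a function $T_\infty\ge v$ on $\R^{d+1}$. By \eqref{eq:corridor}, $\Delta T_\infty+c\partial_xT_\infty+g(T_\infty)\le0$. By comparison, $T_\infty(X-ct_0e_x)\ge u(t_0,X)$. So for large $j$,
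\[
T\ge v'(\cdot-X_{t_j}+ct_0e_x).
\]
In view of \eqref{eq:corridor}, we can apply \eqref{eq:sliding} to $v'$ with $V=\gamma'e_x$ once $j$ is large. Since $\gamma'>c$, we find points with $T>\theta$ and arbitrarily large $x$. This contradicts \eqref{eq:envelope}.
\end{proof}

\subsection{The two flames}

We can now combine the barriers.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:wide}}]
If a flame exists, then \eqref{eq:energy} and $R\le MT$ imply that $\mu\le M$. The eigenvalue $\mu$ of $L\omega$ tends to infinity as $L\to0$. This proves (A).

For (B), let $\eps_0$ be given by Lemma~\ref{lem:lower}. Choose an ignition reaction $\tilde g\le g$ on $[0,1-\eps_0/2]$ which agrees with $g$ on $[0,1-\eps_0]$. By \ref{fact:front}, its speed satisfies $\tilde c<c_*$. Let $c_0\coloneqq\max\{\tilde c,c_*/2\}$.

Fix $c\in(c_0,c_*)$. We claim that there is no anchored profile of speed $c$ when $L$ is large and $D$ is close to $1$. Otherwise, we have such profiles with $L_n\to\infty$, $D_n\to1$, and leading edges $\ell_n\ge0$. We center them at $\ell_n$ and pass to a subsequence.

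First suppose $\ell_n\to\ell<\infty$. We choose $y_n$ with $\operatorname{dist}(y_n,L_n\partial\omega)\to\infty$. The limit profile lives in $\R^{d+1}$ and satisfies $k\ge f(T)$, with $k=K$ on $\{x<-\ell\}$. By the maximum principle, $Y\le e^{\beta(x+\ell)}$ there for small $\beta>0$. Hence $T=1-Y\to1$ as $x\to-\infty$, contrary to Lemma~\ref{lem:lower}.

Now suppose $\ell_n\to\infty$. We choose $y_n$ such that the temperature at $(\ell_n,y_n)$ is at least $\theta$. The limit profile is then nontrivial, and $k=f(T)$. Lemma~\ref{lem:lower} gives $T\le1-\eps_0$, and Lemma~\ref{lem:upper} then gives $T\equiv0$. This contradiction proves the claim.

Similarly, fix $c>c_*$. There is no blocked profile of speed $c$ when $L$ is large and $D$ is close to $1$. Otherwise, we center at a point of the leading edge where the temperature is at least $\theta$. We obtain a nontrivial limit profile with $k\le f(T)$ and $T\le1$. This contradicts Lemma~\ref{lem:upper} with $\tilde g=g_{-\eta}$, where $\eta>0$ is so small that $c(-\eta)<c$.

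Finally, fix $c_\flat\in(c_0,c_*)$ and $\eps\in(0,c_*-c_\flat)$. Let $L$ be large and let $D$ be close to $1$. Proposition~\ref{prop:criterion} with $c_a=c_*-\eps$ and $c_b=c_*+\eps$ yields the fast flame. To obtain the slow flame, we take $c_a=c_\flat$ and let $c_b<c_\flat$ be a small speed from Lemma~\ref{lem:blocked}.
\end{proof}

\section{Flames in insulated tubes}\label{sec:insulated}

We now let $q=0$, and fix arbitrary $\omega$, $\alpha$, and $D$. All solutions below satisfy $T\ge0$ and $0\le Y\le1$. If such a solution of \eqref{eq:linear} is bounded and $c$ is constant, Lemma~\ref{lem:limits} gives
\begin{equation}\label{eq:balance}
\int_\Sigma R=c|\omega|(T_--T_+)=c|\omega|(Y_+-Y_-)\le c|\omega|.
\end{equation}

\subsection{Slow fronts}

We first show that complete combustion cannot be slow. In a slow front, the temperature would exceed $\theta$ long before reaching its final value. The fuel would then be spent too early to supply the remaining heat.

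\begin{lemma}\label{lem:slow}
There exists $\underline c\in(0,\bar c)$ with the following property. If $c\in(0,\underline c]$, then \eqref{eq:linear} has no bounded solution with $f(T)\le k\le K$, $T_+\le\theta$, and $T_-=1$.
\end{lemma}

\begin{proof}
Suppose there are such solutions along a sequence of speeds $c\to0$. Constants below are independent of $c$. We have $m\le T_-=1$, so $T\le C$ by \eqref{eq:Harnack}. Lemma~\ref{lem:limits} and \eqref{eq:balance} yield $\int_\Sigma|\nabla T|^2\le Cc$. Since $\nabla T$ is bounded in a H\"older norm, $\nabla T\to0$ uniformly.

Fix $\theta<\theta_2<\theta_1<1$, and translate so that $m(0)=\theta_1$. Then $\max T(0,\cdot)=\theta_1+o(1)$, and there are numbers $\rho\to\infty$ such that $m(\rho)\ge\theta_2$. By the monotonicity of $m$,
\[
k\ge k_0\coloneqq\min_{[\theta_2,C]}f>0\quad\text{on }\{x\le\rho\}.
\]
By \eqref{eq:balance}, $\int_{\{x<\rho\}}Y\le Cc$. Hence \eqref{eq:Harnack} gives $\max Y(\rho',\cdot)\le Cc$ for some $\rho'\in(\rho-1,\rho)$. Fix $\beta>0$ such that $D\beta^2+(1+\|\alpha\|_\infty)\beta\le k_0$. Lemma~\ref{lem:MP} shows that $Y\le Cce^{\beta(x-\rho')}$ for $x\le\rho'$. Therefore
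\begin{equation}\label{eq:spent}
\int_{\{x<0\}}R=o(c).
\end{equation}

Let $S\ge0$ solve $\cL_1S=-R\one_{x<0}$ with $\partial_\nu S=0$ and $S(+\infty)=0$, as in the proof of Lemma~\ref{lem:profile}. Then $S\le T$ by Lemma~\ref{lem:MP}. By Lemma~\ref{lem:limits} and \eqref{eq:spent}, $S_-=o(1)$. But $\cL_1(T-S)=0$ on $\{x<0\}$, so Lemma~\ref{lem:MP} yields
\[
1-S_-\le\max T(0,\cdot)=\theta_1+o(1).
\]
This is absurd.
\end{proof}

\subsection{Incomplete fronts}

A front with $T_-\le\theta$ must overshoot its final temperature. This requires a definite amount of reaction.

\begin{lemma}\label{lem:incomplete}
Let $(T,Y)$ be a front with speed $c\in(0,\bar c]$ and $T_-\le\theta$. Then $M\ge M_0$ for a constant $M_0(\omega,\alpha)>0$. If $d=1$, then $M\ge\pi^2/(4|\omega|^2)$. If \ref{hyp:flat} holds, then
\[
\int_\Sigma R\ge\delta_0
\]
for a constant $\delta_0>0$ depending only on $\omega$, $\alpha$, and $f$.
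\end{lemma}

\begin{proof}
Since $R\not\equiv0$ and $T_\pm\le\theta$, the temperature attains a maximum $\bar T>\theta$ on some section $\{x=x_0\}$. We also have $m(x_0)\le T_-\le\theta$. Applying \eqref{eq:Harnack} to $\bar T-T$, we find
\begin{equation}\label{eq:overshoot}
\bar T-\theta\le C\|R\|_{L^p(S_{x_0})}\le C_0\max_{[\theta,\bar T]}f.
\end{equation}
Thus $C_0M\ge1$. If $M\le1$, then $c\le\max\alpha+3$, and $C_0$ can be chosen to depend only on $\omega$ and $\alpha$. We can therefore take $M_0=\min\{1,C_0^{-1}\}$.

Under \ref{hyp:flat}, the inequality \eqref{eq:overshoot} bounds $\bar T-\theta$ from below. It then bounds $\|R\|_{L^p}$ from below, and hence $\int_\Sigma R$, because $R\le K$.

Finally, let $d=1$ and $h\coloneqq(T-\theta)_+$. Then $h$ tends to $0$ at both ends. It also vanishes at some point of each section, since $m\le\theta$. We multiply the equation by $h$ and use the Poincar\'e inequality in each section. As $A\to\infty$, this gives
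\[
\int_{\{|x|<A\}}|\nabla h|^2\le M\int_{\{|x|<A\}}h^2+o(1)\le\frac{4|\omega|^2M}{\pi^2}\int_{\{|x|<A\}}|\partial_yh|^2+o(1).
\]
Since $h\not\equiv0$, we must have $4|\omega|^2M\ge\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:insulated}(A)} and \textup{(B)}]
An anchored profile is bounded, by Lemma~\ref{lem:bounds}. Its rate equals $K$ on the left and $R$ is integrable, so $Y_-=0$. By \eqref{eq:balance}, $T_-=1$. Lemma~\ref{lem:slow} therefore excludes anchored profiles of speed at most $\underline c$. By Lemma~\ref{lem:blocked} and Proposition~\ref{prop:criterion}, there is a flame with speed in $[\underline c,\bar c]$. This proves (A), and (B) follows from Lemma~\ref{lem:incomplete}.
\end{proof}

\subsection{Terraces}

To find the remaining fronts, we look behind the leading edge in the proof of Proposition~\ref{prop:criterion}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:insulated}(C)}]
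Take $c_a=\underline c$ and $c_b=\bar c$, so that $c^n$ is nondecreasing. Let $(T_n,Y_n)$, $k_n$, and $\ell_n$ be as in that proof, and let $m_n(x)\coloneqq\min T_n(x,\cdot)$. By Lemma~\ref{lem:bounds}, $T_n$ is uniformly bounded, and the gradients of $T_n$ and $Y_n$ are uniformly bounded in $L^2(\Sigma)$. We pass to subsequences freely.

\smallskip
\noindent{\bf Step 1.}
We show that enthalpy is asymptotically conserved. Define
\[
J_n\coloneqq\int_\omega\big[\partial_xT_n+D\partial_xY_n+(c^n-\alpha)(T_n+Y_n-1)\big]\,dy.
\]
Then $J_n(+\infty)=0$ and $J_n'=(c^n)'\int_\omega(T_n+Y_n-1)$. Since $\alpha$ has mean zero, the Poincar\'e inequality gives
\[
|J_n'|\le\frac Cn\one_{(-n,0)}\Big(|J_n|+\|\nabla T_n(x,\cdot)\|_{L^2(\omega)}+\|\nabla Y_n(x,\cdot)\|_{L^2(\omega)}\Big).
\]
By the Gronwall and Cauchy--Schwarz inequalities, $|J_n|\le Cn^{-1/2}$.

Now center the profiles at any points $x_n\le\ell_n$, and extract a limit. It is a bounded solution of \eqref{eq:linear} with constant speed $\lim c^n(x_n)$. By \eqref{eq:free}, its rate satisfies $k\ge f(T)$. Since $J_n\to0$, its limits satisfy $T_\pm+Y_\pm=1$. There are three cases:
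\begin{itemize}[leftmargin=3em]
\item if $x_n+n\to+\infty$, the limit solves \eqref{eq:main};
\item if $x_n+n$ is bounded, its speed is $\underline c$ and $k=K$ on the far left, so $Y_-=0$ and $T_-=1$;
\item if $x_n+n\to-\infty$, then $k\equiv K$, so $Y_\pm=0$ and $T\equiv1$.
\end{itemize}
The last case shows that $m_n(-2n)\to1$. Together with Lemma~\ref{lem:slow}, the list also shows that
\begin{equation}\label{eq:cold}
T_+\le\theta\quad\Longrightarrow\quad x_n+n\to+\infty.
\end{equation}

\smallskip
\noindent{\bf Step 2.}
We extract the fronts in order. The limit about $x_n^1\coloneqq\ell_n$ is a front from $\tau_0=0$ to some $\tau_1$. Suppose the limit about $x_n^j$ is a front from $\tau_{j-1}$ to $\tau_j$. If $\tau_j>\theta$, then $\tau_j=1$ and we stop. Otherwise, a diagonal argument provides $\rho_n\to\infty$ such that, with $z_n\coloneqq x_n^j-\rho_n$,
\[
z_n-\rho_n>-n\quad\text{and}\quad T_n\to\tau_j\ \text{ uniformly on }[z_n-\rho_n,z_n]\times\bar\omega.
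\]

Suppose $\tau_j<\theta$. Let $x_n^{j+1}$ be the leading edge of $k_n\one_{x<z_n}$, so that $x_n^{j+1}\in[-n,z_n-\rho_n]$. There is no reaction between $x_n^{j+1}$ and $z_n$. There, Lemma~\ref{lem:MP} yields
\[
|T_n-\tau_j|\le o(1)+Ce^{-\lambda(x-x_n^{j+1})}.
\]
So the limit about $x_n^{j+1}$ has $T_+=\tau_j$. By \eqref{eq:cold}, it solves \eqref{eq:main}, and $\max T(0,\cdot)\ge\theta$. It is therefore nonconstant. By Lemma~\ref{lem:limits}, it is a front from $\tau_j$ to some $\tau_{j+1}>\tau_j$.

Suppose $\tau_j=\theta$. Fix $\theta_1\in(\theta,1)$, and choose $x_n^{j+1}$ such that $m_n(x_n^{j+1})=\theta_1$. Since $m_n$ is monotone, $x_n^{j+1}<z_n-\rho_n$, and the limit about $x_n^{j+1}$ satisfies $\theta\le T_+\le\theta_1\le T_-$. Now $Y_\pm=1-T_\pm$, and $Yf(T)$ is integrable. Hence $T_+=\theta$ and $T_-=1$. By \eqref{eq:cold}, the limit is a front from $\theta$ to $1$.

In both cases $x_n^{j+1}<x_n^j$. The speeds $c_j\coloneqq\lim c^n(x_n^j)\in[\underline c,\bar c]$ are therefore nonincreasing in $j$. By Lemma~\ref{lem:incomplete} and \eqref{eq:balance},
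\[
\tau_j-\tau_{j-1}\ge\frac{\delta_0}{\bar c|\omega|}\quad\text{whenever }\tau_j\le\theta.
\]
So the process stops after finitely many steps.
\end{proof}

\section{Weak heat loss}\label{sec:weak}

The previous section shows that an insulated tube has no slow flames. This gap in the speeds is what produces two flames when the wall conducts weakly.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:weak}}]
Let $c_\sharp\coloneqq\min\{\underline c,\delta_0/(2|\omega|)\}$, and fix $c\in(0,c_\sharp]$. When $q=0$, Lemma~\ref{lem:slow} excludes anchored profiles and complete flames of speed $c$. Lemma~\ref{lem:incomplete} and \eqref{eq:balance} exclude all other flames of that speed.

We claim that there is no anchored profile of speed $c$ when $q$ is sufficiently small. Otherwise, we have such profiles with $q_n\to0$ and leading edges $\ell_n\ge0$. The bounds \eqref{eq:envelope} are independent of $q$, so we can center at $\ell_n$ and extract a limit with $q=0$. If $\ell_n$ is bounded along the subsequence, the limit is a translate of an anchored profile. If $\ell_n\to\infty$, the limit solves \eqref{eq:main} with $\max T(0,\cdot)\ge\theta$, so it is a flame. Both cases are impossible, which proves the claim.

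Now fix $\eps\in(0,c_\sharp)$. Let $q>0$ be so small that the claim holds for $c=c_\sharp$ and for $c=\eps$. We apply Proposition~\ref{prop:criterion} twice, with the two speeds from Lemma~\ref{lem:blocked}. Taking $c_a=c_\sharp$ and $c_b=\bar c$, we obtain a flame with speed at least $c_\sharp$. Taking $c_a=\eps$ and $c_b<\eps$ sufficiently small, we obtain a flame with speed at most $\eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. \textbf{30} (1978), 33--76.

\bibitem{BCR} H.~Berestycki, P.~Constantin, and L.~Ryzhik, \emph{Non-planar fronts in Boussinesq reactive flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{23} (2006), 407--437.

\bibitem{BG} H.~Berestycki and C.~Graham, \emph{Reaction-diffusion equations in the half-space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{39} (2022), 1053--1095.

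\bibitem{BHKR} H.~Berestycki, F.~Hamel, A.~Kiselev, and L.~Ryzhik, \emph{Quenching and propagation in KPP reaction-diffusion equations with a heat loss}, Arch. Ration. Mech. Anal. \textbf{178} (2005), 57--80.

\bibitem{BL} H.~Berestycki and B.~Larrouturou, \emph{A semi-linear elliptic equation in a strip arising in a two-dimensional flame propagation model}, J. Reine Angew. Math. \textbf{396} (1989), 14--40.

\bibitem{BLL} H.~Berestycki, B.~Larrouturou, and P.-L. Lions, \emph{Multi-dimensional travelling-wave solutions of a flame propagation model}, Arch. Ration. Mech. Anal. \textbf{111} (1990), 33--49.

\bibitem{BNS} H.~Berestycki, B.~Nicolaenko, and B.~Scheurer, \emph{Traveling wave solutions to combustion models and their singular limits}, SIAM J. Math. Anal. \textbf{16} (1985), 1207--1242.

\bibitem{BN} H.~Berestycki and L.~Nirenberg, \emph{Travelling fronts in cylinders}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{9} (1992), 497--572.

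\bibitem{Dafermos} C.~M. Dafermos, \emph{Solution of the Riemann problem for a class of hyperbolic systems of conservation laws by the viscosity method}, Arch. Ration. Mech. Anal. \textbf{52} (1973), 1--9.

\bibitem{Ducrot} A.~Ducrot, \emph{Multi-dimensional combustion waves for Lewis number close to one}, Math. Methods Appl. Sci. \textbf{30} (2007), 291--304.

\bibitem{DGM} A.~Ducrot, T.~Giletti, and H.~Matano, \emph{Existence and convergence to a propagating terrace in one-dimensional reaction-diffusion equations}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5541--5566.

\bibitem{DM} A.~Ducrot and M.~Marion, \emph{Two-dimensional travelling wave solutions of a system modelling near equi-diffusional flames}, Nonlinear Anal. \textbf{61} (2005), 1105--1134.

\bibitem{FM} P.~C. Fife and J.~B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. \textbf{65} (1977), 335--361.

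\bibitem{Giovangigli} V.~Giovangigli, \emph{Nonadiabatic plane laminar flames and their singular limits}, SIAM J. Math. Anal. \textbf{21} (1990), 1305--1325.

\bibitem{HR1} F.~Hamel and L.~Ryzhik, \emph{Non-adiabatic KPP fronts with an arbitrary Lewis number}, Nonlinearity \textbf{18} (2005), 2881--2902.

\bibitem{HR2} F.~Hamel and L.~Ryzhik, \emph{Travelling waves for the thermodiffusive system with arbitrary Lewis numbers}, Arch. Ration. Mech. Anal. \textbf{195} (2010), 923--952.

\bibitem{Roques} L.~Roques, \emph{Study of the premixed flame model with heat losses: the existence of two solutions}, European J. Appl. Math. \textbf{16} (2005), 741--765.

\bibitem{ZBLM} Ya.~B. Zeldovich, G.~I. Barenblatt, V.~B. Librovich, and G.~M. Makhviladze, \emph{The Mathematical Theory of Combustion and Explosions}, Consultants Bureau, New York, 1985.

\end{thebibliography}

\end{document}
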